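\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\norm}[1]{\|#1\|}

\title{A short proof of algebraic decay of correlations\\
for continuous, long-range $O(N)$-symmetric interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gagnebin and Velenik proved that spin-spin correlations decay at least
algebraically in every Gibbs state of a two-dimensional $O(N)$-symmetric
model whose interaction is continuous and whose couplings are
$O(\norm{x}^{-\alpha})$, $\alpha>4$. We give a short, self-contained proof.
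A Mermin--Wagner estimate shows that enlarging a box by a fixed factor
divides the largest possible magnetization at its center by four, up to a
polynomially small error. No complex rotations or large deviation bounds are
needed. When $\alpha=4$, the same argument gives decay as a power of
$\log\norm{x}$.

\medskip\noindent
\textbf{Keywords:} $O(N)$ models -- long-range interactions -- non-smooth
potentials -- spin waves -- algebraic decay
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Setting and earlier work}

Fix $N\geq2$ and $\beta>0$. A configuration $S$ consists of one unit vector
$S_u\in\bbS^{N-1}$ for each $u\in\bbZ^2$. We write $\norm{\cdot}$ for the
sup-norm on $\bbZ^2$ and put $\Lambda_r=\{u:\norm{u}\leq r\}$. For a finite
set $\Lambda$, let $\calE_\Lambda$ be the set of unordered pairs of distinct
sites, called edges, with at least one end in $\Lambda$. The energy in
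$\Lambda$ is
\begin{equation}\label{eq:H}
H_\Lambda(S)=-\sum_{\{u,v\}\in\calE_\Lambda}J_{u,v}\,V(S_u,S_v).
\end{equation}
Here $V(s,s')$ is a function of $s\cdot s'$, and the couplings
$J_{u,v}=J_{u-v}=J_{v-u}\geq0$ are normalized by $\sum_xJ_x=1$.

We denote by $\langle\cdot\rangle_\Lambda^\omega$ the expectation under which
$S=\omega$ outside $\Lambda$ and the spins in $\Lambda$ have density
proportional to $e^{-\beta H_\Lambda}$ with respect to the uniform measure.
An infinite-volume Gibbs measure $\mu$ is one that satisfies the DLR
equations: for each finite $\Lambda$, its conditional expectation given the
spins outside $\Lambda$ is $\langle\cdot\rangle_\Lambda^S$. The same
equations hold for $\langle\cdot\rangle_{\Lambda'}^\omega$ when
$\Lambda'\supset\Lambda$.

\medskip
The absence of magnetization in such systems goes back to Mermin and
Wagner~\cite{MW}. For smooth interactions, Dobrushin and Shlosman~\cite{DS}
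and Pfister~\cite{Pf} showed that all Gibbs measures are rotation invariant.
Ioffe, Shlosman and Velenik~\cite{ISV} reached this conclusion for every
continuous $V$, provided that the random walk with step distribution $(J_x)$
is recurrent.

Algebraic bounds on correlations begin with McBryan and Spencer~\cite{MS},
who used complex rotations to treat the nearest-neighbor model with
$V(s,s')=s\cdot s'$. Such bounds were extended to general smooth interactions
by Shlosman~\cite{Sh}, to polynomially decaying couplings by Messager,
Miracle-Sol\'e and Ruiz~\cite{MMR}, and to continuous interactions of finite
range in~\cite{ISV}. For $N=2$ one cannot hope for more than a power
law~\cite{FS}. For the standard nearest-neighbor model with $N\geq3$,
exponential decay has recently been announced~\cite{OA}; see
also~\cite{DHY}.

Peled and Spinka~\cite[Section~2.6]{PS} give a real-variable proof of the
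power law for smooth nearest-neighbor interactions, combining the methods
of~\cite{DS} and~\cite{Pf}. They credit the idea to Gagnebin, Mi{\l}o\'s and
Peled, and announce an extension by these authors to measurable potentials.
That argument uses the conditional independence of successive annuli, which
is lost when the range is infinite.

Gagnebin and Velenik~\cite{GV} obtained the power law for interactions that
are both non-smooth and of infinite range. Theirs is the only proof we know
in this generality, and our aim is to give a simpler one.

\subsection{Assumptions and main result}

The hypotheses are those of~\cite{GV}.
\begin{itemize}
\item[\textbf{A1.}] For some $\alpha>4$ and $J<\infty$, we have
$J_x\leq J\norm{x}^{-\alpha}$ whenever $x\neq0$.
\item[\textbf{A2.}] $V$ is continuous.
\end{itemize}

\begin{theorem}[Gagnebin--Velenik]\label{thm:main}
Assume A1 and A2. There are $C<\infty$ and $\gamma>0$ such that every
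infinite-volume Gibbs measure $\mu$ for~\eqref{eq:H} satisfies
\[
\bigl|\langle S_0\cdot S_x\rangle_\mu\bigr|\leq C\norm{x}^{-\gamma}
\qquad\text{for all }x\neq0.
\]
\end{theorem}

In~\cite{GV} the theorem is written in angle variables, after a reduction to
$N=2$. There $\beta V(S_u,S_v)=f(\theta_u-\theta_v)$ with $f$ even and
continuous, and $S_0\cdot S_x=\cos(\theta_0-\theta_x)$. We treat all $N\geq2$
at once. Remarks~\ref{rem:beta} and~\ref{rem:sign} below recover the two
complements given in~\cite{GV}, on the dependence of $\gamma$ on $\beta$ and
on couplings of either sign.

\medskip
The proof in~\cite{GV} encodes the non-smooth part of $V$ in a long-range
percolation process, and then applies one complex rotation spanning all
scales. The percolation configuration therefore has to be well behaved
outside an event of polynomially small probability. Showing this takes
stochastic domination, tail bounds on the sizes and radii of clusters, a
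comparison with independent clusters and a concentration inequality.

We ask only for a gain of a factor $4$ at a time, and for this a single
first moment suffices (Proposition~\ref{prop:MW}). The gains multiply for
the following reason. The conditional expectation of $S_0$ given the spins
outside $\Lambda_r$ transforms under rotations just as $S_0$ does, and by A1
it hardly depends on the spins outside $\Lambda_{2r}$. The estimate that
applies to $S_0$ thus applies again to this conditional expectation.

Proposition~\ref{prop:MW} is a quantitative form of the argument for rotation
invariance in~\cite[Section~2.3]{ISV}. The splitting of $V$, the spin wave
that is constant on clusters and the random walk bound on connections all
come from that paper. The use of two opposite spin waves is
Pfister's~\cite{Pf}, and we couple spins and edges in the manner of Edwards
and Sokal~\cite{ES}. Our contribution is the recursion of
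Section~\ref{ssec:rec}, which turns this estimate into a power law without
any independence between scales.

\subsection{A result in the borderline case}

Long-range order can occur when $\alpha<4$~\cite{KP}. For $\alpha=4$, bounds
slower than algebraic were obtained in~\cite{MMR} for the standard
interaction, and this regime appears among the open problems of~\cite{GV}.
A different choice of scales in our proof covers all continuous interactions.

\begin{theorem}\label{thm:four}
Assume A2, and that $J_x\leq J\norm{x}^{-4}$ for $x\neq0$. There are
$C<\infty$ and $\gamma>0$ such that every infinite-volume Gibbs measure $\mu$
for~\eqref{eq:H} satisfies
\[
\bigl|\langle S_0\cdot S_x\rangle_\mu\bigr|\leq C(\log\norm{x})^{-\gamma}
\qquad\text{whenever }\norm{x}\geq2.
\]
\end{theorem}

\subsection{Open problems}

\begin{itemize}
\item Gagnebin and Velenik ask whether $\gamma$ can be taken of order
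$1/\beta$ at low temperature for every continuous $V$. We prove this only
when $V$ is $C^2$.
\item Suppose only that the walk with step distribution $(J_x)$ is recurrent.
Is the magnetization at the center of $\Lambda_r$ exponentially small in the
effective resistance between $0$ and $\Lambda_r^c$, in the network with
conductances $J_{u,v}$?
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

Let
\[
m(r)=\sup_\omega\,\bigl\|\langle S_0\rangle_{\Lambda_r}^\omega\bigr\|_2
=\sup_\omega\,\bigl|\langle S_0^1\rangle_{\Lambda_r}^\omega\bigr|,
\]
where $S_0^1$ is the first coordinate of $S_0$. The two suprema agree because
$\omega$ can be rotated. If $\norm{x}>r$, the DLR equations give
\begin{equation}\label{eq:DLR}
\bigl|\langle S_0\cdot S_x\rangle_\mu\bigr|
=\bigl|\bigl\langle\langle S_0\rangle_{\Lambda_r}^S\cdot S_x
\bigr\rangle_\mu\bigr|\leq m(r).
\end{equation}
We shall find an integer $L\geq2$ and $\gamma>0$ such that
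\begin{equation}\label{eq:target}
\sup_{k\geq0}\,L^{k\gamma}\,m(L^k)<\infty.
\end{equation}
The theorem then follows from~\eqref{eq:DLR} with $r=L^k$, where
$L^k<\norm{x}\leq L^{k+1}$. The case $\norm{x}=1$ is trivial.

\subsection{A Mermin--Wagner estimate}

Let $R_t$ be the rotation of $\bbR^N$ by the angle $t$ in the plane of the
first two coordinates. By A2 and the Weierstrass theorem, there is a
polynomial $U$ in $s\cdot s'$ within uniform distance $\frac14$ of
$\beta V-\frac14$. Since $\partial_t^2U(s,R_ts')$ is bounded, there is
$K\geq1$ such that, for all $s,s',t$,
\begin{equation}\label{eq:split}
\beta V=U+h,\qquad 0\leq h\leq\tfrac12,\qquad
\bigl|U(s,R_ts')+U(s,R_{-t}s')-2U(s,s')\bigr|\leq Kt^2 .
\end{equation}
Call a function of the spins \emph{odd} if it changes sign when $R_\pi$ is
applied to all of them. For $\varphi:\bbZ^2\to\bbR$, put
\[
\calD(\varphi)=\sum_{u,v}J_{u,v}(\varphi_u-\varphi_v)^2 .
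\]
Sums over $u,v$ always run over ordered pairs of sites of $\bbZ^2$.

\begin{proposition}\label{prop:MW}
Let $B\subset\Lambda$ be finite, and let $\varphi$ equal $\pi$ on $B$ and $0$
outside $\Lambda$. If $F$ is bounded, measurable, odd, and depends only on
the spins in $B$, then for every $\omega$,
\[
\bigl|\langle F\rangle_\Lambda^\omega\bigr|
\leq7K\,\calD(\varphi)\,\norm{F}_\infty .
\]
\end{proposition}

\begin{proof}
We may assume that $\norm{F}_\infty=1$. As $-F$ is also odd, an upper bound
on $\langle F\rangle_\Lambda^\omega$ suffices. For $e=\{u,v\}$, write
$J_e=J_{u,v}$, $U_e=U(S_u,S_v)$ and $h_e=h(S_u,S_v)$.

\smallskip\noindent
\textsc{Step 1: Decomposing the measure.}
Sample $S$ from $\langle\cdot\rangle_\Lambda^\omega$. Given $S$, open the
edges $e\in\calE_\Lambda$ independently, with probabilities
$1-e^{-J_eh_e}\leq J_e/2$. The set $A$ of open edges is almost surely finite,
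because $\sum_{e\in\calE_\Lambda}J_e\leq|\Lambda|$. Given $A$, the spins in
$\Lambda$ have density proportional to
\[
w_A(S)=e^{-\beta H_\Lambda(S)}\prod_{e\in A}\bigl(1-e^{-J_eh_e}\bigr)
\prod_{e\in\calE_\Lambda\setminus A}e^{-J_eh_e}
=\prod_{e\in\calE_\Lambda}e^{J_eU_e}\prod_{e\in A}\bigl(e^{J_eh_e}-1\bigr).
\]
Let $\langle\cdot\rangle_A$ be the corresponding expectation. Write
$u\leftrightarrow v$ if $u$ and $v$ lie in the same cluster, that is, the
same connected component of $(\bbZ^2,A)$, and set
\[
W=\sum_{u,v}\mathbf 1_{\{u\leftrightarrow v\}}(\varphi_u-\varphi_v)^2 .
\]
A self-avoiding path $u_0,\dots,u_n$ is open with probability at most
$2^{-n}\prod_jJ_{u_{j-1},u_j}$, since this holds conditionally on $S$. A
union bound and the Cauchy--Schwarz inequality along the path give
\begin{equation}\label{eq:EW}
\bbE W\leq\sum_{n\geq1}2^{-n}\sum_{u_0,\dots,u_n}
\Bigl(\prod_{j=1}^nJ_{u_{j-1},u_j}\Bigr)\,
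n\sum_{i=1}^n(\varphi_{u_{i-1}}-\varphi_{u_i})^2
=\sum_{n\geq1}\frac{n^2}{2^n}\,\calD(\varphi)=6\,\calD(\varphi).
\end{equation}
For the first equality, fix $i$ and sum out all sites other than $u_{i-1}$
and $u_i$, using $\sum_xJ_x=1$.

\smallskip\noindent
\textsc{Step 2: Working at fixed $A$.}
We claim that
\begin{equation}\label{eq:fixedA}
\langle F\rangle_A\leq K\bigl(\tfrac14\calD(\varphi)+W\bigr).
\end{equation}
Averaging over $A$ and using~\eqref{eq:EW} then proves the proposition.

If some cluster meets both $B$ and $\Lambda^c$, then $W\geq\pi^2$
and~\eqref{eq:fixedA} is trivial. Otherwise, choose one site in each cluster,
taking it in $B\cup\Lambda^c$ whenever possible. Let $\psi_u$ be the value of
$\varphi$ at the chosen site of the cluster of $u$. Then $\psi$ is constant
on clusters, equals $\pi$ on $B$, vanishes outside $\Lambda$, and satisfies
$\sum_u(\psi_u-\varphi_u)^2\leq W$. Using $(a+b)^2\leq2a^2+2b^2$ twice, we get
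\begin{equation}\label{eq:Dpsi}
\calD(\psi)\leq2\calD(\varphi)+2\calD(\psi-\varphi)\leq2\calD(\varphi)+8W.
\end{equation}

Define $S^\pm_u=R_{\pm\psi_u}S_u$. The maps $S\mapsto S^\pm$ are inverse to
each other, and they preserve the boundary condition and the uniform measure.
They change the sign of $F$, and they leave $h_e$ unchanged for $e\in A$.
Since $U(S_u^\pm,S_v^\pm)=U(S_u,R_{\pm(\psi_v-\psi_u)}S_v)$, and each edge is
counted twice in $\calD$, the last bound in~\eqref{eq:split} yields
\[
\tfrac12\bigl(w_A(S^+)+w_A(S^-)\bigr)\geq\sqrt{w_A(S^+)\,w_A(S^-)}
\geq e^{-K\calD(\psi)/4}\,w_A(S).
\]
Multiply by $1+F(S)\geq0$, integrate, and change variables on the left. The
result is
$1-\langle F\rangle_A\geq e^{-K\calD(\psi)/4}(1+\langle F\rangle_A)$, so that
\[
\langle F\rangle_A\leq\tanh\bigl(K\calD(\psi)/8\bigr)\leq K\calD(\psi)/8 .
\]
Together with~\eqref{eq:Dpsi}, this gives~\eqref{eq:fixedA}.
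\end{proof}

\subsection{Choice of $\varphi$}

By A1, $\sigma^2=\sum_xJ_x\norm{x}^2$ is finite. Let $r\geq1$ and $L\geq6$ be
integers, and put $\ell=\log(L/2)$ and $n_u=\max(\norm{u},2r)$. We take the
usual logarithmic profile
\[
\varphi_u=\frac\pi\ell\,\log_+\frac{Lr}{n_u},
\qquad\text{where }\log_+=\max(\log,0).
\]
It equals $\pi$ on $\Lambda_{2r}$ and $0$ outside $\Lambda_{Lr}$. If
$\norm{u}\leq\norm{v}$, then $|\varphi_u-\varphi_v|$ is at most
$\pi\norm{u-v}/(\ell n_u)$, and it vanishes unless $u\in\Lambda_{Lr}$. There
are $8j$ sites of norm $j\geq1$, so
\[
\calD(\varphi)\leq\frac{2\pi^2\sigma^2}{\ell^2}
\sum_{u\in\Lambda_{Lr}}\frac1{n_u^2}
\leq\frac{2\pi^2\sigma^2}{\ell^2}\Bigl(9+\sum_{j=2r+1}^{Lr}\frac8j\Bigr)
\leq2\pi^2\sigma^2\,\frac{9+8\ell}{\ell^2}.
\]
Fix the smallest $L\geq6$ for which the right-hand side is at most $1/(28K)$.
This choice does not depend on $r$. By Proposition~\ref{prop:MW}, for all
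$r\geq1$ and all $\omega$,
\begin{equation}\label{eq:quarter}
\bigl|\langle F\rangle_{\Lambda_{Lr}}^\omega\bigr|\leq\tfrac14\norm{F}_\infty
\qquad\text{if $F$ is odd and depends only on the spins in $\Lambda_{2r}$.}
\end{equation}

\subsection{From one scale to the next}\label{ssec:rec}

Let $G(S)=\langle S_0^1\rangle_{\Lambda_r}^S$, so that
$\norm{G}_\infty=m(r)$. Let $F(S)$ be the same expectation, computed after
deleting from $H_{\Lambda_r}$ all edges between $\Lambda_r$ and
$\Lambda_{2r}^c$. Then $F$ depends only on the spins in $\Lambda_{2r}$. It is
odd, because $S_0^1$ is odd and the truncated energy is still rotation
invariant.

The deletion changes $\beta H_{\Lambda_r}$ by at most
\[
\delta_r=\beta\norm{V}_\infty\,|\Lambda_r|\sum_{\norm{x}>r}J_x
\leq c_1r^{4-\alpha},
\]
where, by A1, $c_1$ does not depend on $r$. Each of the two normalized
densities is therefore at least $e^{-2\delta_r}$ times the other, and their
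$L^1$ distance is at most $2(1-e^{-2\delta_r})\leq4\delta_r$. Hence
$\norm{F-G}_\infty\leq4\delta_r$. By the DLR equations and~\eqref{eq:quarter},
\[
\bigl|\langle S_0^1\rangle_{\Lambda_{Lr}}^\omega\bigr|
=\bigl|\langle G\rangle_{\Lambda_{Lr}}^\omega\bigr|
\leq\tfrac14\norm{F}_\infty+4\delta_r
\leq\tfrac14m(r)+5\delta_r .
\]
Taking the supremum over $\omega$, we obtain
\begin{equation}\label{eq:rec}
m(Lr)\leq\tfrac14m(r)+5c_1r^{4-\alpha}\qquad\text{for all }r\geq1.
\end{equation}

Let $\gamma=\min\{\alpha-4,\ \log2/\log L\}$ and $M_k=L^{k\gamma}m(L^k)$.
Then $M_0\leq1$, and~\eqref{eq:rec} gives $M_{k+1}\leq\frac12M_k+10c_1$. Thus
$M_k\leq1+20c_1$ for all $k$. This is~\eqref{eq:target}, and
Theorem~\ref{thm:main} is proved.\qed

\begin{remark}\label{rem:beta}
Our choice of $L$ gives $\log L=O(K)$, so $\gamma\geq c/K$ with $c>0$
depending only on $\alpha$ and $\sigma^2$. If $V$ is $C^2$ (for $N=2$, if $f$
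is $C^2$), we may take $U=\beta V$ and $h=0$ in~\eqref{eq:split}. For
$\beta\geq1$ this gives $K=O(\beta)$, and hence $\gamma\geq c'/\beta$.
In~\cite{GV} this is obtained under H\"older regularity of order greater
than~$3$.
\end{remark}

\begin{remark}\label{rem:sign}
Couplings of either sign are allowed, provided that $|J_x|$ satisfies A1 and
$\sum_x|J_x|=1$. On each edge with $J_e<0$, replace $(J_e,U,h)$ by
$(|J_e|,-U,\frac12-h)$. This adds a constant to the energy and preserves the
two bounds in~\eqref{eq:split}, so the proof is unchanged.
\end{remark}

\section{Proof of Theorem~\ref{thm:four}}

Proposition~\ref{prop:MW} does not use A1. We repeat the rest of the argument
with the radii $r,r^2,r^L$ in place of $r,2r,Lr$, where now $r\geq2$. With
$\ell=\log(L/2)$ and $n_u=\max(\norm{u},r^2)$, the function
\[
\varphi_u=\frac\pi\ell\,\log_+\frac{L\log r}{\log n_u}
\]
equals $\pi$ on $\Lambda_{r^2}$ and $0$ outside $\Lambda_{r^L}$. For
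$\norm{u}\leq\norm{v}$ it satisfies
\[
|\varphi_u-\varphi_v|\leq\frac\pi\ell\,
\frac{\log(1+\norm{u-v}/n_u)}{\log n_u}.
\]
Since $\log^2(1+t)\leq\min(t^2,t)$ for $t\geq0$, we have, for $n\geq4$,
\[
\sum_xJ_x\log^2\Bigl(1+\frac{\norm{x}}n\Bigr)
\leq8J\Bigl(\sum_{j=1}^n\frac1{jn^2}+\sum_{j>n}\frac1{j^2n}\Bigr)
\leq\frac{24J\log n}{n^2}.
\]
Consequently,
\[
\calD(\varphi)\leq\frac{48\pi^2J}{\ell^2}
\sum_{u\in\Lambda_{r^L}}\frac1{n_u^2\log n_u}
\leq\frac{48\pi^2J}{\ell^2}
\Bigl(9+\sum_{j=r^2+1}^{r^L}\frac8{j\log j}\Bigr)
\leq48\pi^2J\,\frac{9+8\ell}{\ell^2}.
\]
Fix $L\geq6$ so that this is at most $1/(28K)$.

Deleting the edges between $\Lambda_r$ and $\Lambda_{r^2}^c$ changes
$\beta H_{\Lambda_r}$ by at most
\[
\beta\norm{V}_\infty\,|\Lambda_r|\sum_{\norm{x}>r^2-r}J_x\leq c_2r^{-2}.
\]
The argument of Section~\ref{ssec:rec} therefore gives
$m(r^L)\leq\frac14m(r)+5c_2r^{-2}$ for all $r\geq2$. Put $r_k=2^{L^k}$ and
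$M_k=2^km(r_k)$. As $r_k^{-2}\leq2^{-k}$, we again have
$M_{k+1}\leq\frac12M_k+10c_2$, and so $M_k\leq1+20c_2$.

Finally, let $\gamma=\log2/\log L$. If $r_k<\norm{x}\leq r_{k+1}$,
then~\eqref{eq:DLR} gives
\[
\bigl|\langle S_0\cdot S_x\rangle_\mu\bigr|\leq(1+20c_2)\,2^{-k}
\leq2(1+20c_2)\,(\log_2\norm{x})^{-\gamma}.
\]
The remaining case $\norm{x}=2$ is trivial.\qed

\begin{thebibliography}{99}

\bibitem{DHY} J.~Ding, F.~Huang and P.~Yang.
Exponential decay for the two-dimensional Heisenberg model.
Preprint, arXiv:2611.04908, 2026.

\bibitem{DS} R.~L. Dobrushin and S.~B. Shlosman.
Absence of breakdown of continuous symmetry in two-dimensional models of
statistical physics. \emph{Comm. Math. Phys.}, 42:31--40, 1975.

\bibitem{ES} R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and
Monte Carlo algorithm. \emph{Phys. Rev. D}, 38:2009--2012, 1988.

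\bibitem{FS} J.~Fr\"ohlich and T.~Spencer.
The Kosterlitz--Thouless transition in two-dimensional abelian spin systems
and the Coulomb gas. \emph{Comm. Math. Phys.}, 81:527--602, 1981.

\bibitem{GV} M.~Gagnebin and Y.~Velenik.
Upper bound on the decay of correlations in a general class of
$O(N)$-symmetric models. \emph{Comm. Math. Phys.}, 332:1235--1255, 2014.

\bibitem{ISV} D.~Ioffe, S.~Shlosman and Y.~Velenik.
2D models of statistical physics with continuous symmetry: the case of
singular interactions. \emph{Comm. Math. Phys.}, 226:433--454, 2002.

\bibitem{KP} H.~Kunz and C.-E. Pfister.
First order phase transition in the plane rotator ferromagnetic model in two
dimensions. \emph{Comm. Math. Phys.}, 46:245--251, 1976.

\bibitem{MS} O.~A. McBryan and T.~Spencer.
On the decay of correlations in $SO(n)$-symmetric ferromagnets.
\emph{Comm. Math. Phys.}, 53:299--302, 1977.

\bibitem{MW} N.~D. Mermin and H.~Wagner.
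Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional
isotropic Heisenberg models. \emph{Phys. Rev. Lett.}, 17:1133--1136, 1966.

\bibitem{MMR} A.~Messager, S.~Miracle-Sol\'e and J.~Ruiz.
Upper bounds on the decay of correlations in $SO(N)$-symmetric spin systems
with long range interactions.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 40:85--96, 1984.

\bibitem{OA} OpenAI.
Exponential decay in two-dimensional classical $O(n)$ models.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PS} R.~Peled and Y.~Spinka.
Lectures on the spin and loop $O(n)$ models. arXiv:1708.00058, 2017.

\bibitem{Pf} C.-E. Pfister.
On the symmetry of the Gibbs states in two dimensional lattice systems.
\emph{Comm. Math. Phys.}, 79:181--188, 1981.

\bibitem{Sh} S.~B. Shlosman.
Decrease of correlations in two-dimensional models with continuous symmetry
group. \emph{Theoret. and Math. Phys.}, 37:1118--1120, 1978.

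\end{thebibliography}

\end{document}
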